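\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{notn}[subsection]{Notation}
\newtheorem{exam}[subsection]{Example}
\newtheorem{cont}[subsection]{Contents}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\begin{document}
\title[The nilpotent section conjecture for finite group actions]{The nilpotent section conjecture for finite group actions on curves: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} We give a short proof of the section conjecture for a finite group $G$ acting on a complex projective curve of positive genus, based on the first homology of a punctured surface. The same argument shows that the classes of nilpotent sections form a product of copies of the fixed point set, one for each prime dividing $|G|$. So the nilpotent section conjecture, which P\'al stated as a theorem for every $G$, holds exactly when $G$ has prime power order or at most one fixed point. We also recover P\'al's description of the abelian section map.
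\end{abstract}
\maketitle

\section{Introduction}

Given an extension $\mathbf E$ of a finite group $G$ by a profinite group $N$, write $S(\mathbf E)$ for the set of its sections, taken up to conjugation by $N$. We index the closed lower central series of $N$ so that $[N]_0=N$ and $[N]_{n+1}=\overline{[[N]_n,N]}$, and we call the intersection of its terms $[N]_\infty$. For $n\leq\infty$ the extension of $G$ by $N/[N]_n$ deduced from $\mathbf E$ is denoted by $\mathbf E_n$.

Throughout the paper $X$ is a smooth connected projective complex curve of genus at least one, $G\neq1$ is a finite group of automorphisms of $X$, and $X^G$ is its set of fixed points. The lifts of the elements of $G$ to the universal cover $\widetilde X$ form the orbifold fundamental group $\Gamma$, and the lifts of the identity form the fundamental group $\Pi$ of $X$. Let $P$ be the set of prime divisors of $|G|$ and let $\Sigma$ be a set of primes containing $P$. The pro-$\Sigma$ completions of $\Pi$ and $\Gamma$ form an extension $\mathbf E^\Sigma$:
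\begin{equation}
1\longrightarrow\Pi^\Sigma\longrightarrow\Gamma^\Sigma\longrightarrow G\longrightarrow1.
\end{equation}
If a point of $\widetilde X$ lies above $X^G$, then its stabiliser in $\Gamma$ maps isomorphically onto $G$. In this way we obtain the section maps
$$s^\Sigma:X^G\longrightarrow S(\mathbf E^\Sigma)\qquad\text{and}\qquad s^{n,\Sigma}:X^G\longrightarrow S(\mathbf E^\Sigma_n).$$

Theorem 1.1 of P\'al's paper \cite{Pa2} asserts that $s^{\infty,\Sigma}$ is always a bijection. In this generality the assertion is false: Example \ref{fermat} is a counterexample with $|G|=6$ which can be checked by hand. Our main result proves the assertion in every case in which it is true, and computes the set of sections in all the others.

\begin{thm}\label{nil} There is a bijection
$$S(\mathbf E^\Sigma_\infty)\cong\prod_{p\in P}X^G$$
which turns $s^{\infty,\Sigma}$ into the diagonal map. Hence $s^{\infty,\Sigma}$ is always injective, and it is bijective if and only if $|G|$ is a prime power or $|X^G|\leq1$.
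\end{thm}

The section conjecture itself needs no correction, and we get it on the way.

\begin{thm}\label{full} The map $s^\Sigma:X^G\to S(\mathbf E^\Sigma)$ is bijective for every $G$.
\end{thm}

Theorem \ref{full} is Theorem 5.11 of \cite{Pa1}, where groups of prime order are treated by Smith theory for pro-spaces. The proof in \cite{Pa2} treats them using cohomological goodness, the section conjecture for abelian varieties and the fixed locus of $G$ on the Jacobian, with an extra argument when $|X^G|=2$. Both papers then pass to general $G$ by induction and Frobenius's theorem. For hyperbolic curves the theorem also follows from Mochizuki's description of the finite subgroups of pro-$\Sigma$ Fuchsian groups (Lemma 2.11 of \cite{Mo1}, Lemma 4.1 of \cite{Mo2}), which Boggi and Zalesskii reproved by profinite Smith theory (Lemma 3.1 of \cite{BZ}). There the general case is reached by an induction for solvable groups, followed by the theorem that a finite group with cyclic Sylow subgroups is solvable. For full profinite completions there is also a proof by Bass--Serre theory (Theorem 5.1 of \cite{BCR}).

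Our proof has no cohomology, no Jacobians and no induction on $G$. Its new step is Proposition \ref{unique}. There we write down one character, defined by counting points, which shows both that a section has at most one fixed point and that $G$ must be abelian. The only fact about finite groups needed for Theorem \ref{full} is Cauchy's theorem. For Theorem \ref{nil} we add the Sylow decomposition of nilpotent groups and the Schur--Zassenhaus theorem.

The other ideas are borrowed. Studying a section through a tower of covers is Tamagawa's method \cite{Ta}, and section 2 follows \cite{Pa1}. Proposition \ref{exist} is the standard way to exclude torsion using torsion-free abelianisations; compare \cite{Mo2}. The homology cover is used to gain divisibility in Proposition 5.1 of \cite{Pa2}, and characters with prescribed values on local rotations are used in section 2 of \cite{Br}. The splitting of nilpotent sections according to primes is familiar in the arithmetic setting; compare chapter 14 of \cite{St}.

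\begin{cont} In the second section we restate the problem in terms of fixed points on a limit of covers of $X$. The third section solves this problem and proves Theorem \ref{full}. In the fourth we deduce Theorem \ref{nil} and give the counterexample. The last section, which is not needed for these results, derives Theorem 4.7 and Corollary 1.2 of \cite{Pa2} from the same homology computation.
\end{cont}

\section{Reduction to a fixed point problem}

\begin{notn} Let $\Lambda$ be any set of primes, not necessarily containing $P$. Let $I_\Lambda$ be the set of subgroups $K\leq\Pi$ which are normal in $\Gamma$ and whose index in $\Pi$ is a finite product of primes in $\Lambda$. This set is closed under finite intersections. For $K\in I_\Lambda$ the group $\Gamma/K$ acts on $X_K=\widetilde X/K$, which is a finite unramified cover of $X$ and so has positive genus. Therefore
$$\Gamma^\Lambda=\varprojlim_{K\in I_\Lambda}\Gamma/K\qquad\text{acts on}\qquad X_\Lambda=\varprojlim_{K\in I_\Lambda}X_K.$$
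We write $a_K$ for the image of $a\in X_\Lambda$ in $X_K$. A normal subgroup of $\Pi$ has only finitely many $\Gamma$-conjugates, and intersecting them we see that $\varprojlim\Pi/K$ is the pro-$\Lambda$ completion $\Pi^\Lambda$. So we have an extension $\mathbf E^\Lambda$:
$$1\longrightarrow\Pi^\Lambda\longrightarrow\Gamma^\Lambda\longrightarrow G\longrightarrow1.$$
When $\Lambda\supseteq P$ the group $\Gamma^\Lambda$ is the pro-$\Lambda$ completion of $\Gamma$, so the notation agrees with that of the introduction.
\end{notn}

\begin{defn} The group $\Pi^\Lambda$ acts simply transitively on each fibre of $X_\Lambda\to X$. Hence if $a\in X_\Lambda$ lies above $y\in X^G$, its stabiliser in $\Gamma^\Lambda$ is the image of a section of $\mathbf E^\Lambda$. As $a$ runs through the fibre above $y$, these sections run through one conjugacy class, which we call $s^\Lambda(y)$. Taking for $a$ the image of a point of $\widetilde X$, we see that for $\Lambda=\Sigma$ this is the section map of the introduction.
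\end{defn}

\begin{lemma}\label{dict} Suppose that for every section $s$ of $\mathbf E^\Lambda$ the group $s(G)$ has exactly one fixed point on $X_\Lambda$. Then $s^\Lambda:X^G\to S(\mathbf E^\Lambda)$ is bijective.
\end{lemma}
\begin{proof} Every fixed point of $s(G)$ lies above $X^G$. By definition $s$ belongs to the class $s^\Lambda(y)$ if and only if $s(G)$ fixes a point above $y$.
\end{proof}

\section{The section conjecture for curves}

\begin{notn} Put $\zeta_e=\exp(2\pi i/e)$. Let $\Delta\leq\Gamma$ be a subgroup of finite index, and let $h$ be the genus of the compact Riemann surface $Z=\widetilde X/\Delta$. The stabiliser in $\Delta$ of a point above $z\in Z$ is finite and acts faithfully on the tangent line at that point. So it is cyclic, say of order $e_z$, and it has a generator acting on this line by $\zeta_{e_z}$. The class $c_z\in\Delta^{ab}$ of this generator depends only on $z$. We have $e_z=1$ for all but finitely many $z$.
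\end{notn}

The following computation is classical.

\begin{lemma}\label{ab} We have
$$\Delta^{ab}\cong\mathbb Z^{2h}\oplus\Big(\bigoplus_{z\in Z}(\mathbb Z/e_z)\,c_z\Big)\Big/\Big\langle\sum_{z\in Z}c_z\Big\rangle.$$
\end{lemma}
\begin{proof} Remove from $Z$ the points with $e_z>1$, and remove their preimages from $\widetilde X$. What remains is a connected Galois covering $\widetilde X^\circ\to Z^\circ$ with group $\Delta$. As $\widetilde X$ is simply connected, $\pi_1(\widetilde X^\circ)$ is normally generated by small loops around the removed points. Such a loop maps to the $e_z$-th power of a small positive loop $\gamma_z$ around a puncture $z$ of $Z^\circ$. So $\Delta^{ab}$ is the quotient of
$$H_1(Z^\circ,\mathbb Z)\cong\mathbb Z^{2h}\oplus\Big(\bigoplus_z\mathbb Z\gamma_z\Big)\Big/\Big\langle\sum_z\gamma_z\Big\rangle$$
by the elements $e_z\gamma_z$, and $\gamma_z$ maps to $c_z$.
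\end{proof}

\begin{notn}\label{char} Let $F\leq\Gamma^\Lambda$ be a subgroup which maps injectively to $G$. For $K\in I_\Lambda$ let $\Delta_K\leq\Gamma$ be the preimage of the image of $F$ in $\Gamma/K$. Then
$$\Delta_K/K=F\qquad\text{and}\qquad\widetilde X/\Delta_K=X_K/F.$$
Since $K$ acts freely on $\widetilde X$, there are exactly $|F|/e_z$ points of $X_K$ above a point $z\in X_K/F$.

Let $n$ be a power of a prime in $\Lambda$ and put $K(n)=[K,K]K^n$. The order of $K/K(n)=H_1(X_K,\mathbb Z/n)$ is $n^{2d}$, where $d\geq1$ is the genus of $X_K$. Thus $K(n)\in I_\Lambda$, and $n$ divides the degree of $X_{K(n)}\to X_K$.

Every homomorphism $\chi:\Delta_K\to\mathbb Z/n$ vanishes on $K(n)$. So its restriction to the subgroup $\Delta_{K(n)}$ descends to a homomorphism
$$\chi_F:F=\Delta_{K(n)}/K(n)\longrightarrow\mathbb Z/n.$$
\end{notn}

In the next two propositions $F$ is as above and $\sigma\in F$ is an element of prime order $p\in\Lambda$.

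\begin{prop}\label{exist} The element $\sigma$ has a fixed point on $X_\Lambda$.
\end{prop}
\begin{proof} We may take $F=\langle\sigma\rangle=\mathbb Z/p$. The sets $X_K^F$ are finite, so their inverse limit is non-empty as soon as each of them is. Suppose that $X_K^F$ is empty. Then all $e_z$ equal $1$, so $\Delta_K^{ab}$ is free abelian by Lemma \ref{ab}. Hence the quotient map $\Delta_K\to F=\mathbb Z/p$ lifts to a homomorphism $\chi:\Delta_K\to\mathbb Z/p^2$. But then $\chi_F$ splits the surjection $\mathbb Z/p^2\to\mathbb Z/p$, which is impossible.
\end{proof}

\begin{prop}\label{unique} The element $\sigma$ has only one fixed point on $X_\Lambda$, and it does not lie in $[F,F]$.
\end{prop}
\begin{proof} Let $a\in X_\Lambda$ be a fixed point of $\sigma$, and let $n$ be the largest power of $p$ dividing $|F|$. Take any $L\in I_\Lambda$, put $K=L(n)$, and let $T\subset X_K$ be the preimage of the orbit $Fa_L\subset X_L$. The set $T$ is $F$-stable, and $n$ divides $|T|$ because it divides the degree of $X_K\to X_L$. For $z\in X_K/F$ let $m_z$ be the number of points of $T$ above $z$. This number is either $|F|/e_z$ or $0$, so
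$$e_zm_z\equiv0\qquad\text{and}\qquad\sum_zm_z=|T|\equiv0\pmod n.$$
By Lemma \ref{ab} there is a homomorphism $\chi:\Delta_K\to\mathbb Z/n$ with $\chi(c_z)=m_z$ for all $z$.

We compute $\chi_F(\sigma)$ using an arbitrary fixed point $b\in X_\Lambda$ of $\sigma$. Choose $\widetilde b\in\widetilde X$ above $b_{K(n)}$, and let $z$ be its image in $X_K/F$. As $\sigma$ fixes $b_{K(n)}$, it has a lift $\widetilde\sigma\in\Delta_{K(n)}$ which fixes $\widetilde b$. This lift has order $p$, since $K(n)$ acts freely. It lies in the cyclic stabiliser of $\widetilde b$ in $\Delta_K$, so its class in $\Delta_K^{ab}$ is $k(e_z/p)c_z$ for some $k$ prime to $p$. Therefore
$$\chi_F(\sigma)=\chi(\widetilde\sigma)=k\,\frac{e_z}{p}\,m_z=
\begin{cases}k|F|/p,&\text{if }b_L\in Fa_L,\\0,&\text{otherwise.}\end{cases}$$
Note that $k|F|/p$ is not divisible by $n$. Taking $b=a$ we get $\chi_F(\sigma)\neq0$, and hence $\sigma\notin[F,F]$. Since $\chi_F(\sigma)$ does not depend on $b$, we also get $b_L\in Fa_L$ for every fixed point $b$. Applied to the group $\langle\sigma\rangle$ in place of $F$, this says that $b_L=a_L$. As $L$ was arbitrary, $b=a$.
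\end{proof}

\begin{cor}\label{main} The following hold.
\begin{enumerate}
\item[$(i)$] If some $p\in\Lambda$ divides the order of $[G,G]$, then both $S(\mathbf E^\Lambda)$ and $X^G$ are empty.
\item[$(ii)$] If $G$ is abelian and some $p\in\Lambda$ divides $|G|$, then $s^\Lambda$ is bijective.
\end{enumerate}
\end{cor}
\begin{proof} Suppose that $s$ is a section of $\mathbf E^\Lambda$, and put $F=s(G)$. In case $(i)$ the group $[F,F]$ has an element of order $p$, contrary to Proposition \ref{unique}. So there are no sections, and therefore $X^G$ is empty too. In case $(ii)$ choose $\sigma\in F$ of order $p$. The group $F$ commutes with $\sigma$, so it preserves the fixed locus of $\sigma$ on $X_\Lambda$, which is a single point. Thus $F$ has exactly one fixed point, and Lemma \ref{dict} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}] Since $\Sigma\supseteq P$ and $G\neq1$, one of the two cases of Corollary \ref{main} applies to $\Lambda=\Sigma$.
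\end{proof}

\section{The nilpotent form of the section conjecture}

\begin{lemma}\label{prod} The natural map
$$S(\mathbf E^\Sigma_\infty)\longrightarrow\prod_{p\in P}S(\mathbf E^{\{p\}})$$
is bijective, and it sends $s^{\infty,\Sigma}(y)$ to $(s^{\{p\}}(y))_{p\in P}$.
\end{lemma}
\begin{proof} The group $\Pi^\Sigma/[\Pi^\Sigma]_\infty=\varprojlim_n\Pi^\Sigma/[\Pi^\Sigma]_n$ is the largest pro-nilpotent quotient of $\Pi^\Sigma$. A finite nilpotent group is the product of its Sylow subgroups, so this quotient is $\prod_{p\in\Sigma}\Pi^{\{p\}}$. It follows that the natural map from $\Gamma^\Sigma/[\Pi^\Sigma]_\infty$ to the fibre product over $G$ of the groups $\Gamma^{\{p\}}$, $p\in\Sigma$, is an isomorphism. A section of this fibre product is a family of sections of the extensions $\mathbf E^{\{p\}}$, and $\prod_p\Pi^{\{p\}}$ conjugates the members of the family independently. Hence
$$S(\mathbf E^\Sigma_\infty)=\prod_{p\in\Sigma}S(\mathbf E^{\{p\}}).$$
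By the Schur--Zassenhaus theorem (Theorem 2.3.15 of \cite{RZ}), an extension of a finite group of order prime to $p$ by a pro-$p$ group has exactly one conjugacy class of sections. So the factors with $p\notin P$ may be omitted. The last claim holds because all the classes in it are induced by the same section $G\to\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nil}] If $G$ is abelian, then $s^{\{p\}}$ identifies $X^G$ with $S(\mathbf E^{\{p\}})$ for every $p\in P$, by part $(ii)$ of Corollary \ref{main}. If $G$ is not abelian, then $X^G$ and at least one of these sets $S(\mathbf E^{\{p\}})$ are empty, by part $(i)$. In both cases Lemma \ref{prod} gives the required bijection. Since $P$ is non-empty the diagonal map is injective, and it is surjective exactly when $|P|=1$ or $|X^G|\leq1$.
\end{proof}

\begin{exam}\label{fermat} Let $X$ be the Fermat curve $u^6+v^6+w^6=0$, and let $G$ be generated by $g:(u:v:w)\mapsto(\zeta_6u:v:w)$. The group $G$ fixes the six points $y_1,\ldots,y_6$ with $u=0$ and acts freely elsewhere. By Theorem \ref{nil} the set $S(\mathbf E^\Sigma_\infty)$ has $36$ elements, so $s^{\infty,\Sigma}$ is not surjective.

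Here is a direct check of the last statement. As $X/G$ is the projective line, Lemma \ref{ab} gives
$$\Gamma^{ab}=(\mathbb Z/6)^6/\langle(1,1,1,1,1,1)\rangle.$$
The element $g$ acts by $\zeta_6$ on the tangent line at $y_i$, so the section of $y_i$ sends $g$ to an element whose class is the $i$-th standard vector $c_i$. The map $\Gamma\to\Gamma^{ab}$ factors through $\Gamma^\Sigma/[\Pi^\Sigma]_\infty$, and its $2$-primary and $3$-primary parts factor through $\Gamma^{\{2\}}$ and $\Gamma^{\{3\}}$, respectively. Consider the section of $\mathbf E^\Sigma_\infty$ which comes from $y_1$ at the prime $2$ and from $y_2$ at all other primes. It sends $g$ to an element of class $3c_1+4c_2$, which is different from every $c_i$. So this section is not conjugate to the section of any fixed point.
\end{exam}

\begin{rem} The gap in \cite{Pa2} lies in the proof of Proposition 2.5. It is shown there that the restriction of a section to a proper normal subgroup $H$ comes from a point $y$ which is fixed by all of $G$. This does not imply that the section itself comes from $y$. The section in Example \ref{fermat} comes from $y_1$ on the subgroup of order two, and from $y_2$ on the subgroup of order three.
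\end{rem}

\section{On the abelian section map}

\begin{notn} In this section $G$ has prime order $p$ and $X^G$ is non-empty. Put $A=\Pi^\Sigma/[\Pi^\Sigma]_1$ and $E=\Gamma^\Sigma/[\Pi^\Sigma]_1$. Two sections $r,s$ of $\mathbf E^\Sigma_1$ differ by the cocycle $x\mapsto r(x)s(x)^{-1}$, whose class $[r]-[s]\in H^1(G,A)$ vanishes exactly when $r$ and $s$ are conjugate. Let $\mathbb F_p\mathrm{Div}^0(X^G)$ be the space of formal $\mathbb F_p$-linear combinations of points of $X^G$ whose coefficients add up to zero, and let
$$s^{ab}:\mathbb F_p\mathrm{Div}^0(X^G)\longrightarrow H^1(G,A)$$
be the linear map with $s^{ab}(y-z)=s^{1,\Sigma}(y)-s^{1,\Sigma}(z)$. Finally let $\alpha$ be a Kummer generator of the function field of $X$ over that of $X/G$, and let $g$ be the generator of $G$ such that $\alpha\circ g=\zeta_p\alpha$.
\end{notn}

\begin{thm}[Theorem 4.7 and Corollary 1.2 of \cite{Pa2}] The map $s^{ab}$ is onto, and its kernel is spanned by $\sum_{y\in X^G}\mathrm{ord}_y(\alpha)\,y$. The map $s^{1,\Sigma}$ fails to be injective exactly when $|X^G|=2$.
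\end{thm}
\begin{proof} As $X^G$ is non-empty we have $E\cong A\rtimes G$, and so $E^{ab}\cong A_G\times G$, where $A_G=A/(g-1)A$. Evaluating cocycles at $g$ identifies $H^1(G,A)$ with the kernel of the norm map $A_G\to A$. Since $H^1(G,A)$ is killed by $p$ and $A$ is torsion-free, this kernel is the torsion subgroup of $A_G$. Writing $V$ for the torsion subgroup of $E^{ab}$, we get
$$H^1(G,A)=\ker(V\to G)\qquad\text{and}\qquad s^{ab}(y-z)=t_y-t_z,$$
where $t_y\in V$ is the class of the value at $g$ of the section of $y$.

The group $E^{ab}$ is the pro-$\Sigma$ completion of $\Gamma^{ab}$. So by Lemma \ref{ab} the group $V$ is the $\mathbb F_p$-vector space with generators $c_y$, $y\in X^G$, and the single relation $\sum c_y=0$. If $g$ acts on the tangent line at $y$ by $\zeta_p^{k}$, then $t_y=kc_y$, and comparing leading terms in $\alpha\circ g=\zeta_p\alpha$ gives $k\cdot\mathrm{ord}_y(\alpha)\equiv1\pmod p$. Hence $V$ is also presented by the generators $t_y$ and the single relation $\sum\mathrm{ord}_y(\alpha)t_y=0$. Every $t_y$ maps to $g$, and the first claim follows. All coefficients of this relation are non-zero, and their sum is zero. So the kernel of $s^{ab}$ contains a difference $y-z$ of distinct points if and only if $X^G=\{y,z\}$.
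\end{proof}

\end{document}
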